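\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{fullpage}
\usepackage[round,authoryear]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}
\allowdisplaybreaks

\title{\textbf{Selling Many Identical Objects}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller has $n$ identical objects and faces a buyer whose $n$ marginal values are private. Wilson's demand-profile tariff charges for each unit the monopoly price of that unit. We prove that this tariff is optimal among all mechanisms, random ones included, for every $n$ and with production costs, under two conditions: (i) the net marginal values are increasing, log-concave functions of a random walk with log-concave steps, and (ii) the sets of types that buy at the $n$ monopoly prices are nested. Condition (i) covers additive and multiplicative declines in value, and order statistics of independent draws. For additive declines we give assumptions on primitives that imply (ii).

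Nesting cannot be dropped. The known conditions for deterministic sale of two ordered values are insufficient for three. With three uniform values, any sufficiently small positive marginal cost makes lotteries necessary.

\bigskip
\noindent JEL Classification numbers: D42, D82

\noindent Keywords: nonlinear pricing, demand profile, deterministic mechanisms, multidimensional mechanism design
\end{abstract}

\section{Introduction}

A seller has $n$ identical, indivisible units of an object. The buyer privately knows her marginal value for each of them, so her type has $n$ dimensions. We ask when a \emph{tariff}, a list of prices for one unit, two units, and so on, maximizes expected profit among all mechanisms, including those that sell lotteries.

\citet{BM22} give sufficient conditions for $n=2$ and name larger $n$ as their first open problem. The question matters because the usual method of nonlinear pricing takes the answer for granted. That method, the \emph{demand profile} of \citet{Wi93}, treats the $k$th unit as a separate market and charges its monopoly price $p_k$. It applies when the markets are nested, meaning that a buyer willing to pay $p_{k+1}$ for unit $k+1$ is also willing to pay $p_k$ for unit $k$. The resulting tariff is then best among tariffs with this nesting property. The argument says nothing about tariffs that tie units together, or about lotteries. With multidimensional types, both can raise profit \citep{MMW89,Th04,Pa11}.

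Our main result, Theorem~\ref{th:main}, shows that for a nonparametric class of correlated distributions nothing else can do better. In this class the $k$th marginal value is an increasing function of the $k$th position of a random walk. The starting point and the steps of the walk have log-concave densities, and value net of cost is log-concave in position. The densities and the functions may differ from unit to unit. Whenever the monopoly markets are nested, the demand-profile tariff is optimal among all mechanisms. An $n$-dimensional screening problem is thus solved by $n$ textbook monopoly problems.

We apply the theorem to two models. In the first, the value of the first unit has a decreasing, log-concave density, and each later value is lower by an independent, log-concave amount whose mean is at most twice its minimum. Nesting is then automatic. For every $n$ and every constant marginal cost, zero included, a tariff with quantity discounts is the essentially unique optimal mechanism. The second is the ordered decreasing values model of \citet{BM22}, extended to $n$ units and production costs. There it suffices that the underlying cdf has increasing elasticity and that the normalized monopoly prices rise from unit to unit.

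Theorem~\ref{th:three} shows why a condition such as nesting is needed once $n\ge3$. For two ordered values, increasing elasticity of an increasing density guarantees that a tariff is optimal. We show that for three ordered values it does not. We also show that three uniform values, for which a tariff is optimal at zero cost, call for lotteries at every small positive cost. We do not find the optimal mechanism when nesting fails. In particular, Theorem~\ref{th:main} does not contain the two-unit theorem of \citet{BM22}, which allows such failures.

The proof of Theorem~\ref{th:main} divides the types according to the number of units they buy under the tariff. Within each group we bound the gain from any other mechanism by the difference of two boundary terms. The bounds of adjacent groups cancel. The main work is to find a path of conditional distributions joining the two boundaries of a group, along which the values of purchased units move slowly enough and those of the other units move fast enough.

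\medskip
\noindent{\sc Related Literature:} Nonlinear pricing with one-dimensional types is treated by \citet{MR84}. \citet{RS03} and \citet{Ar16} discuss the demand profile and its limits when types are multidimensional. \citet{DHP20} prove that a tariff is optimal when the buyer has a private demand and a common private value for all units up to that demand. \citet{BBHS21} and \citet{Ya25} give conditions for the optimality of upgrade pricing and nested bundling with ordered types. The analysis of \citet{Ca17} shows that separate monopoly prices are optimal for comonotone values with regular marginals. In our model each unit brings a new dimension of private information.

There are few exact solutions with $n$-dimensional types. \citet{HH21} give a condition for pure bundling. \citet{MV06} show that prices depending only on quantity are optimal for up to three i.i.d.\ uniform objects, \citet{GK18} for up to six, and \citet{BC26} for any number. These results are for zero cost, where the monopoly markets are not nested. The paper closest to ours is \citet{Ch26}, who derives optimal quantity prices for any $n$, also for identical units. His primitive conditions require the conditional inverse hazard rate of each gap between values to depend on that gap alone, and they restrict the support so that no rent is earned on certain of its lower faces. As he notes, order statistics of bounded i.i.d.\ draws are excluded. We need neither restriction, and our prices are different. Both \citet{BC26} and \citet{Ch26} report that \citet{Kw26} gives conditions for the optimality of separate sales. We know that paper only through their accounts, and it may overlap with our application to heterogeneous objects.

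Three ideas in the proof are borrowed. Comparing a mechanism with the candidate one purchase region at a time is due to \citet{MV06} and \citet{DDT17}. Moving types along monotone couplings is due to \citet{HH21}. Lemma~\ref{le:couple} is a truncated form of a monotonicity property of log-concave densities found by \citet{Ef65}.

\medskip
Section~\ref{sec:dmv} contains the model, the main theorem and the two applications. Section~\ref{sec:three} presents the counterexamples with three units. Section~\ref{sec:ext} covers heterogeneous objects, limited supply, approximate nesting and monotonicity of profit, and Section~\ref{sec:dis} lists open problems. The longer proofs are in the Appendix.

\section{Decreasing Marginal Values}\label{sec:dmv}

\subsection{The Model}

The buyer's type is $v=(v_1,\dots,v_n)$, where $v_k\ge0$ is her value for a $k$th unit. It has distribution $F$ with support $D$. The seller's cost of the $k$th unit is $c_k\ge0$. Marginal values decrease in our two applications, although Theorem~\ref{th:main} does not rely on this. Throughout, ``increasing'' and ``decreasing'' are meant in the weak sense.

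A \emph{mechanism} is a measurable pair $(q,t)$. Here $q_k(v)\in[0,1]$ is the probability that type $v$ gets at least $k$ units, so that $q_1\ge\dots\ge q_n$, and $t(v)$ is her payment. Her payoff is $u(v)=v\cdot q(v)-t(v)$. The mechanism is individually rational (IR) if $u\ge0$, and incentive compatible (IC) if
\[
u(v)\ \ge\ u(v')+(v-v')\cdot q(v'),\qquad\forall v,v'\in D.
\]
Expected profit is
\begin{equation}\label{eq:profit}
\Pi(q,t)=\E\big[t(v)-c\cdot q(v)\big]=\E\Big[\sum_{k=1}^n(v_k-c_k)q_k(v)-u(v)\Big].
\end{equation}
A mechanism is \emph{optimal} if it maximizes $\Pi$ subject to IC and IR. It is \emph{deterministic} if every $q_k$ takes values in $\{0,1\}$.

\begin{defn}\label{d:lc}
The distribution $F$ and the costs $c$ satisfy {\bf Condition LC} if $v_k=\Gamma_k(\xi_k)$ for increasing Lipschitz functions $\Gamma_k:\R\to\R_+$ and random variables $\xi_k$ with the following properties, where $I_k$ is the interior of the support of $\xi_k$.
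\begin{itemize}
\item[(i)] $\xi_{k+1}=\xi_k-d_k$, where $\xi_1,d_1,\dots,d_{n-1}$ are independent and have log-concave densities.
\item[(ii)] On $\{x\in I_k:\Gamma_k(x)>c_k\}$, the function $\Gamma_k$ is continuously differentiable, $\Gamma_k'>0$, and $\log(\Gamma_k-c_k)$ is concave.
\item[(iii)] $\inf_{x\in I_k}\Gamma_k(x)\le c_k$.
\end{itemize}
\end{defn}

The walk determines the dependence among the values, and the functions $\Gamma_k$ determine their marginal distributions. Part (iii) holds whenever the lowest possible value is zero.

Let $\gamma_k$ be the density of $d_k$, let $f_k$ be the density of $\xi_k$, and let $S_k(x)=\Pr[\xi_k>x]$. We use standard facts about log-concave densities \citep[see][]{BB05}. They are bounded, have exponentially small tails, and are preserved by convolution. Hence $f_k$ is log-concave, it is positive and continuous on $I_k$, and $S_k/f_k$ is decreasing on $I_k$.

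\subsection{The Demand-Profile Tariff}\label{sec:dp}

The monopoly profit from the $k$th unit alone is
\[
R_k=\sup_p\ (p-c_k)\Pr[v_k>p].
\]
If $R_k>0$, let $p_k$ be a maximizer. If $R_k=0$, set $p_k=\infty$. The \emph{demand-profile tariff} charges $p_1+\dots+p_k$ for $k$ units.

\begin{defn}
The monopoly prices satisfy {\bf Condition N} if
\[
\Pr[\,v_k<p_k\ \text{ and }\ v_{k+1}>p_{k+1}\,]=0,\qquad k=1,\dots,n-1.
\]
\end{defn}

This is Wilson's requirement that the marginal price schedule cross each demand curve once. It allows marginal prices to fall, as long as demand curves fall faster. Under Condition N the finite prices are $p_1,\dots,p_K$ for some $K\le n$. Under Conditions LC and N the buyer almost surely takes exactly the units with $v_k>p_k$, and the tariff earns $\sum_kR_k$.

\begin{lemma}\label{le:prices}
Suppose that Condition LC holds and $R_k>0$. Then a monopoly price exists, and it equals $\Gamma_k(b_k)$ for some $b_k\in I_k$. With $\alpha_k:=S_k(b_k)/f_k(b_k)$, for almost all $x\in I_k$,
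\begin{equation}\label{eq:sc}
\Gamma_k(x)-c_k\ \ge\ \alpha_k\Gamma_k'(x)\quad\text{if }x>b_k,\qquad\quad
\Gamma_k(x)-c_k\ \le\ \alpha_k\Gamma_k'(x)\quad\text{if }x<b_k.
\end{equation}
If Condition N also holds, then for $k<K$,
\begin{equation}\label{eq:nest}
d_k\ge b_k-b_{k+1}\ \text{ almost surely},\qquad\text{and}\qquad\alpha_k\ge\alpha_{k+1}.
\end{equation}
\end{lemma}

For $k>K$ set $b_k=\infty$ and $\alpha_k=0$. Then (\ref{eq:sc}) holds for every $k$, and $\alpha_1\ge\dots\ge\alpha_n$.

\subsection{Optimality of a Deterministic Mechanism}\label{sec:opt}

\begin{theorem}\label{th:main}
If Conditions LC and N hold, then no IC and IR mechanism earns more than $\sum_kR_k$. Hence the demand-profile tariff is optimal.

If, in addition, the concavity in Definition~\ref{d:lc}(ii) is strict, then in every optimal mechanism, with probability one, $q_k(v)=\one\{v_k>p_k\}$ for every $k$ with $v_k\neq c_k$.
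\end{theorem}

The case $K=0$ is immediate from (\ref{eq:profit}), so let $K\ge1$. Fix an IC and IR mechanism. Extend its payoff function to $\R^n$ by $u(v)=\sup_{v'\in D}[v\cdot q(v')-t(v')]$. The extension is finite and convex, and its slope in each coordinate lies in $[0,1]$. Define
\[
h(\xi)=u\big(\Gamma_1(\xi_1),\dots,\Gamma_n(\xi_n)\big)-\sum_{j\le K}\big(\Gamma_j(\xi_j)-p_j\big)^+ .
\]
This is the buyer's gain from the mechanism relative to the tariff. It is Lipschitz and, whatever the other coordinates,
\begin{equation}\label{eq:mono}
h\text{ is increasing in }\xi_j\text{ for }\xi_j\le b_j,\quad\text{and decreasing in }\xi_j\text{ for }\xi_j\ge b_j.
\end{equation}
For $k=0,\dots,K$, let $A_k$ be the event that $\xi_j>b_j$ for $j\le k$ and $\xi_j<b_j$ for $j>k$. On $A_k$ the buyer takes $k$ units from the tariff. By (\ref{eq:nest}), these events partition the types up to a null set. Write
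\[
\partial_{\le k}h=\sum_{j\le k}\frac{\partial h}{\partial\xi_j},\qquad
\partial_{>k}h=\sum_{j>k}\frac{\partial h}{\partial\xi_j},\qquad
\Psi_k=\alpha_k\,\partial_{\le k}h+\alpha_{k+1}\,\partial_{>k}h-h,
\]
where terms with empty sums are omitted.

The proof has two steps. The first removes the values and the costs from the problem.

\begin{lemma}\label{le:point}
Under Conditions LC and N, $\quad\Pi(q,t)-\sum_kR_k\ \le\ \sum_{k=0}^K\E[\Psi_k\one_{A_k}]$.
\end{lemma}

The second step bounds each term by quantities measured on the two boundaries of $A_k$. Let
\[
\rho_k=S_k(b_k)\,\E[h\mid\xi_k=b_k]\quad\text{for }1\le k\le K,\qquad\rho_0=\rho_{K+1}=0.
\]

\begin{proposition}\label{pr:key}
Under Conditions LC and N, $\ \E[\Psi_k\one_{A_k}]\le\rho_{k+1}-\rho_k\ $ for $k=0,\dots,K$.
\end{proposition}

These bounds sum to zero, which gives the first part of Theorem~\ref{th:main}.

To see why Proposition~\ref{pr:key} holds, condition on $\xi_{k+1}=y$ and $\xi_k\ge b_k$. Raise the cutoff $b_k$ at speed $\alpha_k$, and at the same time raise $y$ at a speed $J(y)$ chosen so that probability is conserved. Log-concavity places $J(y)$ between $\alpha_{k+1}$ and $\alpha_k$. The coordinates after $k$ move together with $y$, so their speed is at least $\alpha_{k+1}$. The first $k$ coordinates respond at a speed of at most $\alpha_k$, again by log-concavity. In view of (\ref{eq:mono}), the conditional mean of $h$ therefore rises at least as fast as the conditional mean of $\alpha_k\partial_{\le k}h+\alpha_{k+1}\partial_{>k}h$. Integration over $y$ leaves only the boundary terms.

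\subsection{Additive Decreasing Values Model}\label{sec:add}

In this model each marginal value is lower than the previous one by a random amount, until it reaches zero:
\[
v_k=(v_1-d_1-\dots-d_{k-1})^+ .
\]
The variables $v_1,d_1,\dots,d_{n-1}$ are independent and have log-concave densities. The support of $v_1$ starts at $0$, and the support of $d_k$ starts at $\delta_k\ge0$. Condition LC holds with $\Gamma_k(x)=x^+$. Condition N follows from assumptions on primitives.

\begin{proposition}\label{pr:add}
In the additive model, suppose that the density of $v_1$ is decreasing on $(0,\infty)$, that $\E[d_k]\le2\delta_k$ for every $k$, and that $c_1\le\dots\le c_n$. Then the demand-profile tariff is optimal, and the uniqueness statement of Theorem~\ref{th:main} applies. The markups $p_k-c_k$, $k\le K$, are decreasing in $k$.
\end{proposition}

The value $v_1$ may be uniform, exponential or half-normal, for instance, and $n$ is unrestricted. With a constant marginal cost, the optimal mechanism is a schedule of quantity discounts.

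\begin{example}
{\em Let costs be zero, let $v_1$ be uniform on $[0,1]$, and let each $d_k$ be uniform on $[\delta,3\delta]$, where $(n-1)\delta\le\frac14$. For $0<p\le1-3(k-1)\delta$ we have $\Pr[v_k>p]=1-p-2(k-1)\delta$. Hence the optimal mechanism charges
\[
p_k=\tfrac12-(k-1)\delta
\]
for the $k$th unit, and earns $\sum_kp_k^2$. Each price falls by half the mean step, so the factor $2$ in Proposition~\ref{pr:add} is the largest that guarantees Condition N. \hfill$\Box$}
\end{example}

Proportional declines are handled in the same way. Let $v_{k+1}=\theta_kv_k$, where $v_1$ has support $[0,1]$ and $\theta_k\in(0,1]$. Suppose that $\log v_1$ and the $\log\theta_k$ are independent and have log-concave densities. Then Condition LC holds with $\Gamma_k(x)=\min\{e^x,1\}$. Condition N says that $p_{k+1}\ge\bar\theta_kp_k$, where $\bar\theta_k$ is the top of the support of $\theta_k$.

\subsection{Ordered Decreasing Values Model}\label{sec:ord}

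Let $X_{(1)}\ge\dots\ge X_{(m)}$ be the order statistics of $m\ge n$ independent draws from a cdf $G$ on $[0,1]$, and let
\[
v_k=w_kX_{(k)},\qquad w_1\ge\dots\ge w_n>0.
\]
The density $g$ is continuous and positive on $(0,1)$, and $G/g$ is bounded. The model of \citet{BM22} has $m=n=2$, weights $(1,a)$ and zero costs. Although no random walk is visible here, the sequence $\log G(X_{(k)})$ is one.

\begin{proposition}\label{pr:ord}
In the ordered model, suppose that $xg(x)/G(x)$ is increasing. Then Condition LC holds for all weights and costs, and Condition N holds if and only if $p_k/w_k$ is increasing in $k$. In that case the demand-profile tariff is optimal.
\end{proposition}

The assumption on $G$ holds whenever the elasticity $xg'(x)/g(x)$ of the density is increasing. It thus covers the three families in \citet{BM22}: $g(x)\propto x^{r-1}$ with $r\ge1$; $g(x)\propto e^{\lambda x}$ with $\lambda>0$; and $g(x)\propto x^{r-1}(1-x)^{s-1}$ with $r\ge1\ge s>0$. The normalized prices $p_k/w_k$ rise when the normalized costs $c_k/w_k$ rise fast enough. This can be due to increasing marginal cost or to decreasing weights.

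\begin{example}
{\em Let $m=n=3$, let $G$ be uniform, let $w=(1,\frac23,\frac59)$, and let every unit cost $\frac12$. The normalized monopoly prices $x_k=p_k/w_k$ solve
\[
4x_1^3-\tfrac32x_1^2=1,\qquad 8x_2^2-\tfrac{11}2x_2=1,\qquad x_3=\tfrac{37}{40}.
\]
They are approximately $0.783$, $0.837$ and $0.925$, so Condition N holds. The optimal mechanism charges approximately $0.783$, $0.558$ and $0.514$ for the three units. \hfill$\Box$}
\end{example}

\section{Three Units without Nesting}\label{sec:three}

Consider the ordered model with $m=n$, unit weights and a constant marginal cost $c$. When $n=2$ and $c=0$, Proposition~4 of \citet{BM22} shows that a deterministic mechanism is optimal if $g$ is increasing and has increasing elasticity. No nesting is needed. When $g$ is uniform and $c=0$, a deterministic mechanism is optimal for every $n$ \citep{BC26}. One might therefore expect Condition N to be superfluous. It is not.

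\begin{theorem}\label{th:three}
Consider the ordered model with $m=n=3$ and $w=(1,1,1)$.
\begin{itemize}
\item[(i)] If $g$ is uniform, there is $\bar c>0$ such that no deterministic mechanism is optimal for any marginal cost $c\in(0,\bar c)$.
\item[(ii)] If $c=0$, there are smooth, positive, increasing densities $g$ with increasing elasticity, arbitrarily close to the uniform density, for which no deterministic mechanism is optimal.
\end{itemize}
\end{theorem}

Condition LC holds in both parts, by Proposition~\ref{pr:ord}. Only Condition N fails: the monopoly prices are close to $0.63$, $0.42$ and $0.25$.

In both parts, a tariff is improved by offering one unit together with a small chance of a second. In the best tariff, the third unit costs little once the second is bought. Among the buyers of a single unit, those who almost buy the second must therefore have a very low value for the third. The lottery is aimed at these buyers. This negative dependence between two unsold units cannot arise when $n=2$, and Condition N rules it out.

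\section{Extensions}\label{sec:ext}

\subsection{Heterogeneous Objects}

The proof of Theorem~\ref{th:main} never uses the constraint $q_1\ge\dots\ge q_n$. Hence, if the values of $n$ distinct objects satisfy Conditions LC and N, it is optimal to sell each object separately at its monopoly price. The same prices are optimal if the objects must be sold in the given order, as with a basic product and a sequence of upgrades.

\subsection{Many Buyers and Limited Supply}

Suppose that there is a unit mass of buyers with types distributed according to $F$, and that the seller has $C$ units in total. A mechanism must then also satisfy $\E[\sum_kq_k]\le C$. Let $\lambda\ge0$ be such that Conditions LC and N hold at the costs $c_k+\lambda$, and the demand-profile tariff for these costs sells exactly $C$ units. By Theorem~\ref{th:main}, this tariff maximizes $\Pi-\lambda\E[\sum_kq_k]$. It therefore maximizes $\Pi$ subject to the supply constraint, and nothing is gained by random rationing. Under the assumptions of Proposition~\ref{pr:add}, the two conditions hold for every $\lambda\ge0$.

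\subsection{Approximate Nesting}

Theorem~\ref{th:main} is stable under rare violations of its assumptions.

\begin{proposition}
Let $F=(1-\varepsilon)F'+\varepsilon F''$, where $F'$ satisfies Conditions LC and N. Under $F$, the demand-profile tariff for $F'$ falls short of the optimal profit by at most $\varepsilon\,\E_{F''}[\sum_k(v_k-c_k)^+]$.
\end{proposition}

\noindent{\bf Proof:} On the types from $F'$, no mechanism earns more than the tariff. On the types from $F''$, IR bounds the profit of any mechanism by $\sum_k(v_k-c_k)^+$, while the tariff makes no loss because $p_k\ge c_k$.\qed

For example, keep the assumptions of Proposition~\ref{pr:add} on $v_1$ and $c$, but let $d_k$ be normal with mean $m_k$ and standard deviation $\sigma_k\le m_k/3$. Conditional on $d_k\ge2m_k/3$ for all $k$, the assumptions on the steps hold as well. Thus we may take $\varepsilon\le\sum_k\exp(-m_k^2/18\sigma_k^2)$.

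\subsection{Monotonicity of Optimal Profit}

In general, higher values can reduce the optimal profit \citep{HR15}. This cannot happen starting from our class.

\begin{proposition}
If $F$ satisfies Conditions LC and N, and $\hat F$ first-order stochastically dominates $F$, then the optimal profit under $\hat F$ is at least the optimal profit under $F$.
\end{proposition}

\noindent{\bf Proof:} Offer the demand-profile tariff for $F$, and let the buyer take her largest optimal quantity. This quantity is increasing in $v$, and every markup is positive. Profit is therefore an increasing function of $v$.\qed

\section{Discussion}\label{sec:dis}

The main open case is that of monopoly markets that are not nested. Theorem~\ref{th:three} shows that increasing elasticity does not imply determinism there. The elasticities used in its proof are concave, whereas those of the three families in Section~\ref{sec:ord} are convex. We do not know whether a tariff is optimal for these families at zero cost for every $n$.

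We have assumed that the steps of the walk are independent. The proof uses this to move all unsold units together and to control the response of the purchased ones. It would be useful to know how much dependence among the steps can be allowed.

Finally, the proof relies on the candidate allocation being $0$ or $1$, since this gives the signs in (\ref{eq:mono}). With finitely many competing buyers, interim allocations are fractional, and a different argument would be needed.

\appendix
\section{Appendix}

\subsection{Proof of Section~\ref{sec:dp}}

{\bf Proof of Lemma~\ref{le:prices}:} Let $I_k^+=\{x\in I_k:\Gamma_k(x)>c_k\}$. By parts (ii) and (iii) of Condition LC, $\Gamma_k$ maps $I_k^+$ one-to-one onto the prices that earn a positive profit. The profit $(\Gamma_k-c_k)S_k$ is continuously differentiable on $I_k^+$. It tends to $0$ at the lower end by (iii). It also tends to $0$ at the upper end, because $\Gamma_k$ is Lipschitz and the tail of $\xi_k$ is exponentially small. So it has a maximizer $b_k\in I_k^+$, and any maximizer satisfies
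\[
\frac{\Gamma_k(b_k)-c_k}{\Gamma_k'(b_k)}=\frac{S_k(b_k)}{f_k(b_k)}=\alpha_k .
\]
By (ii), $(\Gamma_k-c_k)/\Gamma_k'$ is increasing on $I_k^+$, which gives (\ref{eq:sc}) there. Below $I_k^+$ we have $\Gamma_k-c_k\le0\le\alpha_k\Gamma_k'$. Note also that $\Gamma_k(x)-p_k$ has the same sign as $x-b_k$.

Let $k<K$, and suppose that the event $\{d_k<b_k-b_{k+1}-\epsilon\}$ has positive probability for some $\epsilon>0$. The independent event $\{b_k-\epsilon<\xi_k<b_k\}$ has positive probability too. On their intersection, $v_k<p_k$ and $v_{k+1}>p_{k+1}$, contrary to Condition N. Hence $b_{k+1}+d_k\ge b_k$ almost surely. As $S_k\le\alpha_kf_k$ on $[b_k,\infty)$,
\[
S_{k+1}(b_{k+1})=\E\,S_k(b_{k+1}+d_k)\le\alpha_k\,\E f_k(b_{k+1}+d_k)=\alpha_kf_{k+1}(b_{k+1}).
\]
That is, $\alpha_{k+1}\le\alpha_k$.\qed

\subsection{Proofs of Section~\ref{sec:opt}}

The vector $\xi$ has a density. By Rademacher's theorem, $h$ is almost surely differentiable at $\xi$, and each $\Gamma_j$ is almost surely differentiable at $\xi_j$.

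\medskip\noindent
{\bf Proof of Lemma~\ref{le:point}:} Fix such a point $\xi$ in the support, with $\xi_j\ne b_j$ for all $j$. Let $v=\Gamma(\xi)$ and $q_j^*=\one\{\xi_j>b_j\}$. By the definition of $u$, the function $\xi'\mapsto u(\Gamma(\xi'))-q(v)\cdot\Gamma(\xi')$ is minimized at $\xi'=\xi$. Its gradient vanishes there, so
\[
\frac{\partial h}{\partial\xi_j}=\Gamma_j'(\xi_j)\,\big(q_j(v)-q_j^*\big).
\]
We have $R_j=\E[(v_j-c_j)q_j^*-(v_j-p_j)^+]$. Thus (\ref{eq:profit}) gives
\[
\Pi(q,t)-\sum_jR_j=\E\Big[\sum_j(v_j-c_j)\big(q_j(v)-q_j^*\big)-h(\xi)\Big].
\]
Let $\xi\in A_k$. For $j\le k$ we have $q_j-q_j^*\le0$ and, by Lemma~\ref{le:prices}, $v_j-c_j\ge\alpha_j\Gamma_j'\ge\alpha_k\Gamma_j'$. For $j>k$ we have $q_j-q_j^*\ge0$ and $v_j-c_j\le\alpha_j\Gamma_j'\le\alpha_{k+1}\Gamma_j'$. Therefore
\begin{equation}\label{eq:point}
(v_j-c_j)(q_j-q_j^*)\ \le\
\begin{cases}
\alpha_k\,\partial h/\partial\xi_j,&j\le k,\\
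\alpha_{k+1}\,\partial h/\partial\xi_j,&j>k.
\end{cases}
\end{equation}
Summing over $j$ and taking expectations proves the lemma.\qed

The next lemma supplies the couplings used in Proposition~\ref{pr:key}. Given log-concave densities $f$ and $\gamma$, let $L(y,\beta)$ be the distribution with density proportional to
\[
x\ \mapsto\ f(x)\,\gamma(x-y)\,\one\{x\ge\beta\},
\]
whenever this function has a positive integral. Let $X(y,\beta)$ be its $\omega$-quantile, where $\omega$ is uniform on $(0,1)$ and is the same for all $(y,\beta)$.

\begin{lemma}\label{le:couple}
Let $0\le y'-y\le\eta$. Suppose that either $0\le\beta'-\beta\le\eta$ or $\beta=\beta'=-\infty$. Then
\[
X(y,\beta)\ \le\ X(y',\beta')\ \le\ X(y,\beta)+\eta .
\]
\end{lemma}

\noindent{\bf Proof:} For non-negative functions, write $\phi\preceq\psi$ if $\phi(x')\psi(x)\le\phi(x)\psi(x')$ whenever $x<x'$. This relation is preserved under products. For densities it is the likelihood ratio order, which implies that the quantiles are ordered. Any log-concave function $\phi$ satisfies $\phi(\cdot-s)\preceq\phi(\cdot-s')$ for $s\le s'$. Applying this to $\gamma$ and to the indicator function gives the first inequality.

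The variable $X(y',\beta')-\eta$ has density proportional to
\[
f(x+\eta)\,\gamma\big(x-(y'-\eta)\big)\,\one\{x\ge\beta'-\eta\}.
\]
Since $y'-\eta\le y$ and $\beta'-\eta\le\beta$, each factor is $\preceq$ the corresponding factor for $L(y,\beta)$. This gives the second inequality.\qed

Given $\xi_{j+1}=y$ and all later coordinates, $\xi_j$ has distribution $L(y,-\infty)$ with $f=f_j$ and $\gamma=\gamma_j$. This specifies the conditional distributions of the walk at every $y\in I_{j+1}$, and we use these versions throughout, in particular in $\rho_k$. Applying Lemma~\ref{le:couple} for $j=k-1,\dots,1$ yields the following.

\begin{quote}
{\bf (B)} For $x\le x'$ in $I_k$, the distributions of $(\xi_1,\dots,\xi_k)$ given $\xi_k=x$ and given $\xi_k=x'$ can be coupled so that $0\le\xi_j'-\xi_j\le x'-x$ for all $j\le k$.
\end{quote}

By (\ref{eq:nest}), if $\xi_k\ge b_k$ then almost surely $\xi_j\ge b_j$ for all $j\le k$. If $\xi_k<b_k$ then almost surely $\xi_j<b_j$ for all $j\ge k$. Let $\one_{\le k}$ be the vector with ones in the first $k$ coordinates and zeros elsewhere, and let $\one_{>k}$ be its complement.

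\medskip\noindent
{\bf Proof of Proposition~\ref{pr:key}:} There are three cases.

\medskip\noindent
{\sc Case 1: $k=0$.} For $y\in I_1$ with $y\le b_1$, let $H(y)=\E[h\mid\xi_1=y]$. Raising $y$ translates the whole walk, so $H$ is Lipschitz and $H'(y)=\E[\partial_{>0}h\mid\xi_1=y]\ge0$ almost everywhere. On $A_0$ we have $h=u\ge0$ by IR, so $H\ge0$. As $\alpha_1f_1\le S_1$ below $b_1$,
\[
\E[\Psi_0\one_{A_0}]=\int^{b_1}(\alpha_1H'-H)f_1\ \le\ \int^{b_1}(S_1H)'\ \le\ S_1(b_1)H(b_1)=\rho_1,
\]
where the integrals start at the lower end of $I_1$.

\medskip\noindent
{\sc Case 2: $k=K$.} For $x\in I_K$ with $x\ge b_K$, let $H(x)=\E[h\mid\xi_K=x]$. Raise $x$ by $\epsilon$. By (B), the first $K$ coordinates rise by at most $\epsilon$, and $h$ is decreasing in them. The later coordinates rise by $\epsilon$, and $h$ is increasing in them. So $H$ is Lipschitz, and
\[
H(x+\epsilon)\ge\E[h(\xi+\epsilon\one_{\le K})\mid\xi_K=x].
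\]
It follows that, almost everywhere, $H'(x)\ge\zeta(x):=\E[\partial_{\le K}h\mid\xi_K=x]$. Now $\zeta\le0$, and $\alpha_Kf_K\ge S_K$ above $b_K$. Therefore
\[
\E[\Psi_K\one_{A_K}]=\int_{b_K}(\alpha_K\zeta-H)f_K\ \le\ \int_{b_K}(S_K\zeta-Hf_K)\ \le\ \int_{b_K}(S_KH)'=-\rho_K,
\]
where the integrals end at the upper end of $I_K$.

\medskip\noindent
{\sc Case 3: $0<k<K$.} Write $f=f_k$, $S=S_k$, $\gamma=\gamma_k$, $b=b_k$, $r=b_{k+1}$ and $\alpha=\alpha_k$. Define
\[
M(y)=\int_b^\infty f(x)\gamma(x-y)\,dx,\qquad N(y)=\int_b^\infty S(x)\gamma(x-y)\,dx .
\]
Thus $M$ is the density of $\xi_{k+1}$ on the event $\{\xi_k\ge b\}$. Let $y_0\ge-\infty$ be $b$ minus the top of the support of $d_k$. Then $M$ is continuous, it is positive on $(y_0,r]$, and it is zero below $y_0$.

\smallskip
\emph{The speed $J$.} On $(y_0,r]$, let
\[
J(y)=\frac{N(y)}{M(y)}=\E\left[\frac{S(X(y,b))}{f(X(y,b))}\right].
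\]
The ratio $S/f$ is decreasing and equals $\alpha$ at $b$, and $X(y,b)$ is increasing in $y$. So $J$ is decreasing and $J\le\alpha$. By (\ref{eq:nest}), $\gamma(x-r)=0$ for $x<b$. Hence $M(r)=f_{k+1}(r)$ and $N(r)=S_{k+1}(r)$, which gives $J(r)=\alpha_{k+1}$. We have shown that
\begin{equation}\label{eq:J}
\alpha_{k+1}\le J(y)\le\alpha,\qquad y_0<y\le r .
\end{equation}
Substituting $x=y+d$ in the definition of $N$ gives
\[
N(y)=S(b)\Pr[d_k\ge b-y]-\Pr[\xi_k\ge b,\ \xi_{k+1}\le y].
\]
So $N$ is absolutely continuous, with
\begin{equation}\label{eq:N}
N'(y)=S(b)\gamma(b-y)-M(y)\quad\text{almost everywhere}.
\end{equation}

\smallskip
\emph{The conditional mean of $h$.} Let $H(x,y)$ be the mean of $h$ when $(\xi_1,\dots,\xi_k)$ is drawn given $\xi_k=x$ and, independently, $(\xi_{k+1},\dots,\xi_n)$ is drawn given $\xi_{k+1}=y$. By (B), $H$ is Lipschitz on $I_k\times\R$. By the Markov property,
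\[
Q(y,\beta):=\E[h\mid\xi_{k+1}=y,\ \xi_k\ge\beta]=\E\,H\big(X(y,\beta),y\big).
\]
Write $Q(y)=Q(y,b)$. This function is Lipschitz by Lemma~\ref{le:couple}. Let $\E_y$ denote expectation given $\xi_{k+1}=y$ and $\xi_k\ge b$.

Fix $y\in(y_0,r)$ such that $Q$ is differentiable at $y$, $\gamma$ is continuous at $b-y$, and $h$ is differentiable almost surely under $\E_y$. Almost every $y$ qualifies. For small $\epsilon>0$, move from $(y,b)$ to $(y+\epsilon J(y),\,b+\epsilon\alpha)$. By (\ref{eq:J}), Lemma~\ref{le:couple} with $\eta=\epsilon\alpha$, and (B), we can couple the two conditional distributions so that each of the first $k$ coordinates rises by at most $\epsilon\alpha$, and each later coordinate rises by exactly $\epsilon J(y)$. The first $k$ coordinates lie above their cutoffs, where $h$ is decreasing in them. Hence
\begin{equation}\label{eq:move}
Q\big(y+\epsilon J(y),\,b+\epsilon\alpha\big)\ \ge\ \E_y\,h\big(\xi+\epsilon\alpha\one_{\le k}+\epsilon J(y)\one_{>k}\big),
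\end{equation}
with equality at $\epsilon=0$.

We differentiate both sides at $\epsilon=0$. On the left, raising the cutoff removes the types with $\xi_k\in[b,b+\epsilon\alpha)$. Their conditional probability is $\epsilon\alpha f(b)\gamma(b-y)/M(y)+o(\epsilon)$, and their mean of $h$ tends to $H(b,y)$. Since $\alpha f(b)=S(b)$, the derivative of the left side is
\[
J(y)Q'(y)-\frac{S(b)\gamma(b-y)}{M(y)}\big(H(b,y)-Q(y)\big).
\]
By dominated convergence, the derivative of the right side is $\E_y[\alpha\,\partial_{\le k}h+J(y)\,\partial_{>k}h]$. As $y<r$, we have $\partial_{>k}h\ge0$. By (\ref{eq:J}), this derivative is therefore at least $\E_y[\Psi_k]+Q(y)$. Multiplying by $M(y)$ and using (\ref{eq:N}), we obtain
\begin{align*}
M(y)\,\E_y[\Psi_k]&\le N(y)Q'(y)+\big(S(b)\gamma(b-y)-M(y)\big)Q(y)-S(b)\gamma(b-y)H(b,y)\\
&=(NQ)'(y)-S(b)\gamma(b-y)H(b,y).
\end{align*}

\smallskip
\emph{Integration.} Integrate this inequality over $(y_0,r)$. The left side becomes $\E[\Psi_k\one_{A_k}]$. As $y\downarrow y_0$ we have $N(y)Q(y)\to0$, because $0\le N(y)\le\Pr[d_k\ge b-y]$, the tail of $d_k$ is exponentially small, and $Q$ is Lipschitz. At the other end, $\xi_{k+1}=r$ implies $\xi_k\ge b$ by (\ref{eq:nest}), so $N(r)Q(r)=\rho_{k+1}$. Finally, $b-d_k$ lies in $(y_0,r)$ almost surely, again by (\ref{eq:nest}). Hence
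\[
S(b)\int_{y_0}^r\gamma(b-y)H(b,y)\,dy=S(b)\,\E[h\mid\xi_k=b]=\rho_k .
\]
Thus $\E[\Psi_k\one_{A_k}]\le\rho_{k+1}-\rho_k$.\qed

\noindent
{\bf Proof of Theorem~\ref{th:main}:} By Lemma~\ref{le:point} and Proposition~\ref{pr:key},
\[
\Pi(q,t)-\sum_kR_k\ \le\ \sum_{k=0}^K(\rho_{k+1}-\rho_k)=0,
\]
and the tariff attains this bound. For an optimal mechanism, (\ref{eq:point}) must then hold with equality almost surely. Under strict concavity, the inequalities in (\ref{eq:sc}) are strict wherever $\Gamma_j(x)\neq c_j$. So equality in (\ref{eq:point}) forces $q_j=q_j^*$ whenever $v_j\ne c_j$.\qed

\subsection{Proofs of Sections~\ref{sec:add} and \ref{sec:ord}}

{\bf Proof of Proposition~\ref{pr:add}:} Take $\xi_1=v_1$ and $\Gamma_k(x)=x^+$. Condition LC holds, with strict concavity. Since $f_{k+1}(y)=\E f_k(y+d_k)$ and $d_k\ge0$, induction shows that every $f_k$ is decreasing on $(0,\infty)$.

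Condition N is trivial for the pair $(k,k+1)$ if $R_{k+1}=0$, so let $R_{k+1}>0$. Then $R_k>0$, because $v_k\ge v_{k+1}$ and $c_k\le c_{k+1}$. It suffices to show that $p_{k+1}\ge y:=p_k-\delta_k$. This is clear if $y\le c_{k+1}$, so let $y>c_{k+1}$. Then $y\in I_{k+1}$, because $p_k\in I_k$. For $x\ge p_k$,
\[
f_k(x)\le f_k(p_k),\qquad S_k(x)\ge S_k(p_k)-(x-p_k)f_k(p_k).
\]
Moreover $S_k(p_k)=(p_k-c_k)f_k(p_k)$ and $y+d_k\ge p_k$. The derivative at $y$ of the profit from unit $k+1$ is therefore
\begin{align*}
\E\big[S_k(y+d_k)-(y-c_{k+1})f_k(y+d_k)\big]
&\ge f_k(p_k)\big[(p_k-c_k)-(\E d_k-\delta_k)-(y-c_k)\big]\\
&=f_k(p_k)\,(2\delta_k-\E d_k)\ \ge\ 0 .
\end{align*}
This profit is strictly log-concave where it is positive, so its maximizer $p_{k+1}$ is at least $y$. Thus Condition N holds and Theorem~\ref{th:main} applies. Finally, $p_k-c_k=\alpha_k$, which is decreasing in $k$ by Lemma~\ref{le:prices}.\qed

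\noindent
{\bf Proof of Proposition~\ref{pr:ord}:} Let $\xi_k=\log G(X_{(k)})$. The variables $-\xi_1\le-\xi_2\le\cdots$ are the order statistics of $m$ independent standard exponential variables. By the representation of \citet{Re53}, $-\xi_1$ and the steps $d_k=\xi_k-\xi_{k+1}$ are independent and exponential, with rates $m$ and $m-k$. This gives part (i) of Condition LC, with $I_k=(-\infty,0)$.

Let $\Gamma_k(\xi)=w_kG^{-1}(\min\{e^\xi,1\})$. At $\xi=\log G(x)$ its derivative is $w_kG(x)/g(x)$, which is positive, continuous and bounded. Further,
\[
\frac{\Gamma_k-c_k}{\Gamma_k'}=\Big(1-\frac{c_k}{w_kx}\Big)\frac{xg(x)}{G(x)} .
\]
For $x>c_k/w_k$ this is a product of two positive increasing functions, which gives (ii). Part (iii) holds because the lowest value is $0$.

Each $d_k$ has support $[0,\infty)$. By (\ref{eq:nest}), Condition N implies $b_k\le b_{k+1}$, that is, $p_k/w_k\le p_{k+1}/w_{k+1}$. The converse follows from $X_{(k)}\ge X_{(k+1)}$.

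For the remark after the proposition, note that $G(x)/(xg(x))=\int_0^1g(sx)/g(x)\,ds$. The integrand is decreasing in $x$ when $g$ has increasing elasticity.\qed

\subsection{Proof of Section~\ref{sec:three}}

We use the following known result. For three objects with additive, i.i.d.\ uniform values on $[0,1]$ and zero cost, it is optimal to sell any $k$ objects at the price $P_k^0$, where
\[
P_1^0=\tfrac34,\qquad P_2^0=\tfrac{6-\sqrt2}4\approx1.1464,\qquad P_3^0\approx1.2257
\]
\citep{MV06,GK18}. Each quantity is sold with positive probability, and every optimal mechanism agrees with this one almost everywhere \citep{BC26}.

\medskip\noindent
{\bf Proof of Theorem~\ref{th:three}:} The type space is $D=\{1\ge v_1\ge v_2\ge v_3\ge0\}$, with density $f(v)=6g(v_1)g(v_2)g(v_3)$. Let $g$ be smooth and positive on $[0,1]$, and let $\eta(x)=(x-c)g'(x)/g(x)$. In an IC mechanism, $q=\nabla u$ almost everywhere. The divergence theorem applied to (\ref{eq:profit}) gives $\Pi=\int u\,d\mu$, where the signed measure $\mu$ has
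\begin{itemize}
\item density $-\big(4+\sum_j\eta(v_j)\big)f$ in the interior of $D$;
\item surface density $(1-c)f$ on the face $v_1=1$, and $cf$ on the face $v_3=0$.
\end{itemize}
The other two faces carry no mass, since $v-(c,c,c)$ is tangent to them.

Consider a sequence of pairs $(g,c)$, with $g\to1$ uniformly and $c\to0$, for each of which a deterministic mechanism is optimal. We derive a necessary condition and then show that the pairs in (i) and (ii) violate it.

\medskip\noindent
{\sc Step 1: The prices converge.} In an optimal mechanism $u(0)=0$, for otherwise all payments could be raised. An optimal deterministic mechanism therefore has payoff function
\[
u(v)=\max\{0,\ v_1-P_1,\ v_1+v_2-P_2,\ v_1+v_2+v_3-P_3\}
\]
for some $P\in[0,3]^3$, where a quantity that is not offered is given the price $3$. Profit is jointly continuous in $(P,g,c)$. So any limit point of the prices is a best tariff for the uniform density at zero cost. A tariff earns the same revenue as the menu that sells any $k$ of three i.i.d.\ objects at $P_k$. By the result quoted above, $P\to P^0$.

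Let $a=P_2-P_1$ and $e=P_3-P_2$. Their limits are approximately $0.3964$ and $0.0793$, so eventually $P_1>a>e>0$. The set of types for whom one unit is a best choice is then $A=[P_1,1]\times B$, where
\[
B=\{(v_2,v_3):\ 0\le v_3\le v_2\le a,\ \ v_2+v_3\le a+e\}.
\]

\medskip\noindent
{\sc Step 2: A necessary condition.} The types indifferent between one unit and another quantity form a $|\mu|$-null set. The first-order condition for $P_1$ is therefore $\mu(A)=0$.

Let $\tau=0.35$ and $\phi=(v_2-\tau)^+$. Add to the tariff the lottery $q=(1,\epsilon,0)$ at the price $P_1+\epsilon\tau$. The new payoff function is $u_\epsilon=\max\{u,\ v_1-P_1+\epsilon(v_2-\tau)\}$, and $(u_\epsilon-u)/\epsilon\to\phi\one_A$ boundedly as $\epsilon\downarrow0$. So optimality requires $\int_A\phi\,d\mu\le0$.

Integrate out $v_1$. The marginal on $B$ of the restriction of $\mu$ to $A$ is a positive multiple of $\kappa\,\pi+\nu$. Here $\kappa$ is a constant, $\pi$ is the probability measure on $B$ with density proportional to $g(v_2)g(v_3)$, and
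\[
\nu=c\,g(0)g(v_2)\,\ell-\big(\eta(v_2)+\eta(v_3)\big)g(v_2)g(v_3)\,dv_2\,dv_3,
\]
with $\ell$ denoting Lebesgue measure on the edge $[0,a]\times\{0\}$. For a signed measure $\nu'$ on $B$, define
\[
\Delta(\nu')=\int\phi\,d\nu'-\nu'(B)\int\phi\,d\pi .
\]
The map $\Delta$ is linear and $\Delta(\pi)=0$. Since $\mu(A)=0$, the necessary condition becomes
\begin{equation}\label{eq:nec}
\Delta(\nu)\le0 .
\end{equation}

\medskip\noindent
{\sc Step 3: The condition fails.} Let $\Delta^0$ denote $\Delta$ for $g=1$ and $P=P^0$. At these prices, $B$ has area $|B|=(a+e)^2/4-e^2/2>0.053$. Its height at $v_2=x\in[\tau,a]$ is $a+e-x$, and $a(a+e-\tau)<0.051$. Hence
\begin{equation}\label{eq:pos}
\Delta^0(\ell)=\int_\tau^a(x-\tau)\Big(1-\frac{a(a+e-x)}{|B|}\Big)dx\ >\ 0 .
\end{equation}

For (i), we have $g=1$ and $\nu=c\,\ell$. Along any sequence $c\downarrow0$ of the kind considered above, $\Delta(\nu)/c\to\Delta^0(\ell)>0$. This contradicts (\ref{eq:nec}), so there is no such sequence.

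For (ii), let $\nu_\sigma$ be the measure on $B$ with density $(e^{-v_2/\sigma}+e^{-v_3/\sigma})/\sigma$. As $\sigma\downarrow0$, the first term has total mass $O(\sigma)$ and the second converges weakly to $\ell$. By (\ref{eq:pos}), we can fix $\sigma>0$ with $\Delta^0(\nu_\sigma)>0$. For $\epsilon>0$, let
\[
g_\epsilon(x)\ \propto\ \exp\Big(\epsilon\int_0^x\frac{1-e^{-s/\sigma}}{s}\,ds\Big).
\]
This density is smooth, positive and increasing, and $g_\epsilon\to1$ uniformly as $\epsilon\downarrow0$. Its elasticity $\epsilon(1-e^{-x/\sigma})$ is increasing. With $c=0$, the measure $\nu$ equals a multiple of $\pi$ plus $\epsilon\sigma\,g_\epsilon(v_2)g_\epsilon(v_3)\,\nu_\sigma$. Along any sequence $\epsilon\downarrow0$ for which a deterministic mechanism is optimal, we would thus have $\Delta(\nu)/(\epsilon\sigma)\to\Delta^0(\nu_\sigma)>0$, contradicting (\ref{eq:nec}). So no deterministic mechanism is optimal for $g_\epsilon$ once $\epsilon$ is small.\qed

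\begin{thebibliography}{99}

\bibitem[Armstrong(2016)]{Ar16}
\textsc{Armstrong, M.} (2016): ``Nonlinear Pricing,'' \emph{Annual Review of Economics}, 8, 583--614.

\bibitem[Bagnoli and Bergstrom(2005)]{BB05}
\textsc{Bagnoli, M. and T. Bergstrom} (2005): ``Log-Concave Probability and Its Applications,'' \emph{Economic Theory}, 26, 445--469.

\bibitem[Basford and Condorelli(2026)]{BC26}
\textsc{Basford, J. and D. Condorelli} (2026): ``The Optimality of the Straight-Jacket Auction,'' arXiv:2612.34781.

\bibitem[Bergemann et~al.(2021)]{BBHS21}
\textsc{Bergemann, D., A. Bonatti, A. Haupt, and A. Smolin} (2021): ``The Optimality of Upgrade Pricing,'' \emph{Proceedings of the 17th Conference on Web and Internet Economics}.

\bibitem[Bikhchandani and Mishra(2022)]{BM22}
\textsc{Bikhchandani, S. and D. Mishra} (2022): ``Selling Two Identical Objects,'' \emph{Journal of Economic Theory}, 200; arXiv:2009.11545.

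\bibitem[Carroll(2017)]{Ca17}
\textsc{Carroll, G.} (2017): ``Robustness and Separation in Multidimensional Screening,'' \emph{Econometrica}, 85, 453--488.

\bibitem[Chen(2026)]{Ch26}
\textsc{Chen, X.} (2026): ``Optimally Selling Heterogeneous Objects by Quantity,'' arXiv:2610.36244.

\bibitem[Daskalakis et~al.(2017)]{DDT17}
\textsc{Daskalakis, C., A. Deckelbaum, and C. Tzamos} (2017): ``Strong Duality for a Multiple-Good Monopolist,'' \emph{Econometrica}, 85, 735--767.

\bibitem[Devanur et~al.(2020)]{DHP20}
\textsc{Devanur, N.~R., N. Haghpanah, and A. Psomas} (2020): ``Optimal Multi-Unit Mechanisms with Private Demands,'' \emph{Games and Economic Behavior}, 121, 482--505.

\bibitem[Efron(1965)]{Ef65}
\textsc{Efron, B.} (1965): ``Increasing Properties of P\'olya Frequency Functions,'' \emph{Annals of Mathematical Statistics}, 36, 272--279.

\bibitem[Giannakopoulos and Koutsoupias(2018)]{GK18}
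\textsc{Giannakopoulos, Y. and E. Koutsoupias} (2018): ``Duality and Optimality of Auctions for Uniform Distributions,'' \emph{SIAM Journal on Computing}, 47, 121--165.

\bibitem[Haghpanah and Hartline(2021)]{HH21}
\textsc{Haghpanah, N. and J. Hartline} (2021): ``When Is Pure Bundling Optimal?'' \emph{Review of Economic Studies}, 88, 1127--1156.

\bibitem[Hart and Reny(2015)]{HR15}
\textsc{Hart, S. and P.~J. Reny} (2015): ``Maximal Revenue with Multiple Goods: Nonmonotonicity and Other Observations,'' \emph{Theoretical Economics}, 10, 893--922.

\bibitem[Kwak(2026)]{Kw26}
\textsc{Kwak} (2026): Paper on separate sales, as cited in Basford and Condorelli (2026) and Chen (2026).

\bibitem[Manelli and Vincent(2006)]{MV06}
\textsc{Manelli, A.~M. and D.~R. Vincent} (2006): ``Bundling as an Optimal Selling Mechanism for a Multiple-Good Monopolist,'' \emph{Journal of Economic Theory}, 127, 1--35.

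\bibitem[Maskin and Riley(1984)]{MR84}
\textsc{Maskin, E. and J. Riley} (1984): ``Monopoly with Incomplete Information,'' \emph{RAND Journal of Economics}, 15, 171--196.

\bibitem[McAfee et~al.(1989)]{MMW89}
\textsc{McAfee, R.~P., J. McMillan, and M.~D. Whinston} (1989): ``Multiproduct Monopoly, Commodity Bundling, and Correlation of Values,'' \emph{Quarterly Journal of Economics}, 104, 371--383.

\bibitem[Pavlov(2011)]{Pa11}
\textsc{Pavlov, G.} (2011): ``Optimal Mechanism for Selling Two Goods,'' \emph{The B.E. Journal of Theoretical Economics}, 11.

\bibitem[R\'enyi(1953)]{Re53}
\textsc{R\'enyi, A.} (1953): ``On the Theory of Order Statistics,'' \emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 4, 191--231.

\bibitem[Rochet and Stole(2003)]{RS03}
\textsc{Rochet, J.-C. and L.~A. Stole} (2003): ``The Economics of Multidimensional Screening,'' in \emph{Advances in Economics and Econometrics, Eighth World Congress}, Cambridge University Press.

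\bibitem[Thanassoulis(2004)]{Th04}
\textsc{Thanassoulis, J.} (2004): ``Haggling over Substitutes,'' \emph{Journal of Economic Theory}, 117, 217--245.

\bibitem[Wilson(1993)]{Wi93}
\textsc{Wilson, R.~B.} (1993): \emph{Nonlinear Pricing}, Oxford University Press.

\bibitem[Yang(2025)]{Ya25}
\textsc{Yang, F.} (2025): ``Nested Bundling,'' \emph{American Economic Review}, 115.

\end{thebibliography}

\end{document}
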